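\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\A{\mathcal{A}}
\def\dd{\mathrm{d}}
\DeclareMathOperator{\sgn}{sgn}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\title{Predicting the Ultimate Supremum of a L\'evy Process\\ with Two-Sided Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Given a L\'evy process and a finite horizon, we look for the stopping time at which the process is closest to its ultimate supremum, the distance being measured by a convex loss. We show that the problem is equivalent to an optimal stopping problem for the drawdown, whose gain function is controlled by a single explicit function of the L\'evy triplet. This gives a necessary and sufficient condition for waiting until the horizon to be optimal, and a general condition under which one should stop when the drawdown reaches a curve. It determines the optimal rule for selling a stock at its ultimate maximum in every exponential L\'evy model in which the price and its reciprocal are integrable, and for mean-square prediction of every square integrable L\'evy martingale. We also solve the problem for every stable process of index $\alpha\in(1,2)$ and every power loss of order $p\in(1,\alpha)$. Two explicit constants decide whether one stops at once, waits until the end, or uses a self-similar boundary. This settles the regime left open by Bernyk, Dalang and Peskir (2011) and removes their restriction to one-sided jumps. For processes of infinite variation the boundary is characterised by a system of non-linear integral equations.
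\end{abstract}

\section{Introduction}

Many decisions in finance, risk theory and reliability depend on a feature of a path that becomes known only when it is too late to act on it. The last time the capital of an insurer is negative is one example, and the highest price of an asset during a trading period is another. The two are close relatives, because the time of the ultimate supremum is the last zero of the drawdown. Optimal prediction asks for the stopping time that comes closest to such a feature. The basic problem of the subject is
\begin{equation}\label{eq:problem}
V_*=\inf_{\tau\le T}\E f(S_T-X_\tau),\qquad S_t=\sup_{s\le t}X_s,
\end{equation}
where $T$ is a finite horizon and $f$ is a loss function.

For Brownian motion this problem is well understood. Graversen, Peskir and Shiryaev \cite{GPS} solved it for $f(y)=y^2$, and Urusov \cite{Uru} showed that it then amounts to predicting the time of the supremum. Pedersen \cite{Ped} treated other powers, and du Toit and Peskir \cite{dTP07} added a drift. The choice $f(y)=e^y$ describes selling a stock near its highest price, and was solved for geometric Brownian motion in \cite{dTP09}.

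With jumps, most of the progress concerns random times. Baurdoux and van Schaik \cite{BvS} predicted the time of the supremum on an infinite horizon. Baurdoux and Pedraza \cite{BP} predicted the last zero of a spectrally negative L\'evy process before an exponential time, and characterised the optimal curve by integral equations. In those problems the gain function is essentially a conditional probability, so it is monotone from the outset. In \eqref{eq:problem} it involves the generator applied to a functional of the law of the supremum, and it need not be monotone. Allaart \cite{All} proved, for concave losses and under skewness conditions, that one should stop at once or not at all. Related results for particular exponential L\'evy models are in \cite{AI}, and a selling problem with default risk is studied in \cite{Gap}.

The closest earlier work is that of Bernyk, Dalang and Peskir \cite{BDP}. They took $f(y)=y^p$ and a stable process of index $\alpha\in(1,2)$ with no negative jumps, and reduced \eqref{eq:problem} to a fractional free-boundary problem. When $\alpha>\alpha_*\approx1.57$ and $p$ is below a critical value $p_*(\alpha)$, they showed that one should stop when the drawdown reaches $z_*(T-t)^{1/\alpha}$. Beyond these breakdown points they showed that one should not stop at large drawdowns, but did not determine the optimal rule. Their method relies on the jumps being one-sided.

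The aim of this work is to solve \eqref{eq:problem} for convex losses with jumps in both directions. Two ideas are used. The first is that postponing the decision by an instant moves one increment of $X$ from the future to the past. Convexity compares the effect of this move with its effect just before the horizon, where everything is explicit. This leads to Theorem \ref{thm:general}, which needs no knowledge of the law of $S$. It also identifies the superlinear losses for which a threshold rule is optimal for all L\'evy martingales: they are those with non-decreasing second derivative. The second idea deals with the stable case, where the gain function is not monotone. We show that certain exponential tilts of the law of $\log S_1$ are self-decomposable, and their unimodality supplies the missing comparison. The outcome is the complete phase diagram of Theorem \ref{thm:stable}.

Three limitations should be stated. We do not obtain the stable constant $z_*$ in closed form. The integral equations are proved only for processes of infinite variation. Finally, our threshold theorem does not cover quadratic loss with positive drift, where the threshold form already fails for Brownian motion \cite{dTP07}.

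The paper is organised as follows. Section \ref{sec:pre} fixes the notation, reduces \eqref{eq:problem} to an optimal stopping problem and states the two main theorems. They are proved in Section \ref{sec:sol}, which ends with the integral equations for the boundary. Section \ref{sec:ex} works out the exponential, quadratic and stable examples.

\section{Prerequisites and Formulation of the Problem}\label{sec:pre}

We refer to \cite{Sato} for background on L\'evy processes. Let $X$ be a real L\'evy process started at zero, with finite mean $\mu=\E X_1$, Gaussian coefficient $\sigma$ and L\'evy measure $\Pi$. Its generator is
\[
\A g(x)=\mu g'(x)+\frac{\sigma^2}{2}g''(x)+\int[g(x+z)-g(x)-zg'(x)]\,\Pi(\dd z).
\]
Stopping times refer to the completed filtration of $X$. The drawdown started from $y\ge0$ is
\[
Y_t=Y^y_t=y\vee S_t-X_t .
\]
It is a strong Markov process, it is non-decreasing in $y$, and $Y_t=(Y_{t-}-\Delta X_t)^+$.

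If $X$ has infinite variation and $t>0$, then $S_t$ and $Y_t$ have no atoms. Indeed, $X_\varepsilon$ has no atoms and $S_t>0$ almost surely \cite[Theorems 27.4 and 47.1]{Sato}. Conditioning on the increments after time $\varepsilon$ gives $\P(S_t=x)\le\P(S_\varepsilon\ge x)\to0$ for $x>0$. Also $Y_t=(y-X_t)\vee(S_t-X_t)$, and $S_t-X_t$ is distributed as the supremum of $-X$. Moreover, such a process stays in any tube around any line through the origin up to time $t$ with positive probability \cite[Proposition 1.1]{AD}. Hence $S_t$ charges every open subinterval of $(0,\infty)$.

We work in one of two settings.
\begin{itemize}
\item[(A)] The loss $f\in C^2[0,\infty)$ is convex and non-decreasing, with $|f|+f'+f''\le Cw$. Here $w(y)=(1+y)^p$ for some $p\ge1$, or $w(y)=e^{\theta y}$ for some $\theta>0$, and $\E w(|X_1|)<\infty$.
\item[(B)] The process is strictly stable of index $\alpha\in(1,2)$. That is, $\mu=\sigma=0$ and $\Pi$ has density $\pi_\pm|z|^{-1-\alpha}$ on $\{\pm z>0\}$, with $\pi_\pm\ge0$ not both zero. The loss is $f(y)=y^p$ with $1<p<\alpha$, and we put $w(y)=(1+y)^p$.
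\end{itemize}
In (B) the parameter $\rho=\P(X_1>0)$ lies in $[1-1/\alpha,1/\alpha]$. We write $\hat\rho=1-\rho$, and recall that $\E S_1^s<\infty$ for $-\alpha\rho<s<\alpha$.

In both settings $w$ is submultiplicative and the range $R_T=\sup_{s,t\le T}|X_t-X_s|$ satisfies $\E w(R_T)<\infty$. This follows by splitting off the large jumps. The letter $C$ denotes constants, which may depend on an upper bound $T$ for the horizon.

With $r$ denoting the time that remains, put
\[
V(r,y)=\inf_{\tau\le r}\E f(y\vee S_r-X_\tau),\qquad G(r,y)=\E f(y\vee S_r),\qquad U=V-G\le0,
\]
so that $V_*=V(T,0)$. Replacing $(r,y)$ by $(r',y')$ with $r'>r$, and truncating $\tau$ at $r$ if necessary, changes the argument of $f$ by at most $|y-y'|+2\sup_{r\le s\le r'}|X_s-X_r|$. Dominated convergence then shows that $V$ and $G$ are continuous.

For $y,m\ge0$ and $z\in\R$ define
\begin{align}
\phi(y,m,z)&=f((y-z)\vee m)-f(y\vee(m+z)),\nonumber\\
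h(y,m)&=-\mu f'(y\vee m)+\frac{\sigma^2}{2}f''(y\vee m)\sgn(y-m)+\int[\phi(y,m,z)+zf'(y\vee m)]\,\Pi(\dd z),\label{eq:h}\\
H(r,y)&=\E\,h(y,S_r).\nonumber
\end{align}
In (B) we use $h$ only where $y\vee m>0$. The next lemma shows that $H$ is the gain function of an equivalent optimal stopping problem. The passage to the drawdown is standard (see \cite{GPS,BDP}). The point is the form of $H$.

\begin{lemma}\label{lem:equiv}
In either setting,
\begin{equation}\label{eq:osp}
U(r,y)=\inf_{\tau\le r}\E\int_0^\tau H(r-s,Y^y_s)\,\dd s,
\end{equation}
and the same stopping times are optimal for $V(r,y)$ and for \eqref{eq:osp}. The function $H$ is continuous on $(0,\infty)\times[0,\infty)$, and $H(r,y')\to h(y,0)$ as $(r,y')\to(0,y)$ with $y>0$. For $r\le T$ we have $|H(r,y)|\le Cw(y)$ in (A), and $|H(r,y)|\le Cr^{p/\alpha-1}$ in (B).
\end{lemma}

\begin{proof}
Assume (A). Fix a smooth function $\omega$, positive off the origin, which equals $z^2$ for $|z|\le1$ and $w(|z|)$ for $|z|\ge2$. Put
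\[
q(y,m,z)=\frac{\phi(y,m,z)+zf'(y\vee m)}{\omega(z)}\quad(z\ne0),\qquad q(y,m,0)=\tfrac12f''(y\vee m)\sgn(y-m).
\]
With $a=(y-z)\vee m$ we have $a+z=y\vee(m+z)$, and $y\vee m$ lies between $a$ and $a+z$. The numerator of $q$ equals $\int_0^z[f'(y\vee m)-f'(a+u)]\,\dd u$. It follows that $|q|\le Cw(y)w(m)$, and that $q$ is continuous outside the set $\mathcal N=\{z=0,\ y=m\}$. Moreover
\[
h(y,m)=\int q(y,m,z)\,\nu(\dd z)-\mu f'(y\vee m),\qquad \nu=\sigma^2\delta_0+\omega\,\Pi .
\]
Thus $h$ is continuous off the diagonal, and everywhere if $\sigma=0$. If $\sigma>0$, then $S_r$ has no atoms. The stated properties of $H$ follow.

For $\delta>0$ let $\nu_\delta(\dd z)=\delta^{-1}\omega(z)\P(X_\delta\in\dd z)$. For $\chi\in C_b^2$, Dynkin's formula gives $\int\chi\,\dd\nu_\delta\to\A(\omega\chi)(0)=\int\chi\,\dd\nu$ as $\delta\downarrow0$. Hence $\nu_\delta\to\nu$ weakly.

Take $\delta=2^{-n}r$, and define $S^\delta$ and $Y^\delta$ like $S$ and $Y$, but with maxima over the grid $\delta\mathbb Z_+$. For a grid point $t<r$ let $\Delta=X_{t+\delta}-X_t$, and let $M$ be the maximum of $X_s-X_{t+\delta}$ over grid points $s\in[t+\delta,r]$. The variables $Y^\delta_t$, $\Delta$ and $M$ are independent, and
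\[
y\vee S^\delta_r-X_t=Y^\delta_t\vee(M+\Delta),\qquad y\vee S^\delta_r-X_{t+\delta}=(Y^\delta_t-\Delta)\vee M .
\]
Since $\E\Delta=\mu\delta$, the increment of $t\mapsto\E f(y\vee S_r^\delta-X_t)$ over this step is
\[
\E\phi(Y^\delta_t,M,\Delta)=\delta\,\E\Big[\int q(Y^\delta_t,M,z)\,\nu_\delta(\dd z)-\mu f'(Y^\delta_t\vee M)\Big].
\]
Let $\delta\to0$ and $t\to s\in(0,r)$. Then $(Y^\delta_t,M)$ converges in law to a pair of independent copies of $Y_s$ and $S_{r-s}$. The set $\mathcal N$ is null for the product of the limit law and $\nu$. The variables $w(Y_t^\delta)w(M)$ are uniformly integrable, because their two factors are independent and dominated by $w(y)w(R_r)$. So the last expectation is bounded and tends to $\E H(r-s,Y_s)$. Summing over the steps gives
\begin{equation}\label{eq:det}
\E f(y\vee S_r-X_t)=G(r,y)+\int_0^t\E H(r-s,Y_s)\,\dd s .
\end{equation}
This holds first for dyadic $t/r$, and then for all $t\le r$ by continuity.

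By the strong Markov property, $\E f(y\vee S_r-X_\tau)=\E G(r-\tau,Y_\tau)$ for every stopping time $\tau\le r$. Hence \eqref{eq:det} and the Markov property show that $G(r-t,Y_t)-\int_0^tH(r-s,Y_s)\,\dd s$ is a martingale. Optional stopping extends \eqref{eq:det} to stopping times, which proves \eqref{eq:osp}.

In (B) the function $h$ is continuous off the origin and homogeneous of degree $p-\alpha$. So $|h(y,m)|\le C(y\vee m)^{p-\alpha}$. Since $p-\alpha>-\alpha\rho$, scaling gives $\E S_r^{p-\alpha}=Cr^{p/\alpha-1}<\infty$, and the properties of $H$ follow. The loss $(y+\varepsilon)^p$ satisfies (A), with $h(y+\varepsilon,m+\varepsilon)$ in place of $h$. Now let $\varepsilon\downarrow0$ and use dominated convergence.
\end{proof}

Our results are expressed through $h_+(y)=h(y,0)$ and $h_-(y)=h(0,y)$ for $y>0$, extended by continuity to $y=0$ in (A). Explicitly,
\begin{equation}\label{eq:hplus}
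h_+(y)=-\mu f'(y)+\frac{\sigma^2}{2}f''(y)+\int\big[f((y-z)^+)-f(y\vee z)+zf'(y)\big]\,\Pi(\dd z),
\end{equation}
and $-h_-$ is the same expression computed for $-X$. The stopping set is $D=\{(r,y):U(r,y)=0\}$.

\begin{thm}\label{thm:general}
Assume (A).
\begin{itemize}
\item[(i)] Waiting until the horizon is optimal, for every horizon and every initial drawdown, if and only if $h_+\le0$.
\item[(ii)] If $h_-\ge0$, then stopping at once is optimal for every horizon and every initial drawdown.
\item[(iii)] If $h_+$ is non-decreasing and positive somewhere, then there is a function $b:(0,\infty)\to[0,\infty)$, bounded on bounded sets, such that $U(r,y)=0$ exactly when $y\ge b(r)$. The infimum in \eqref{eq:problem} is attained by
\begin{equation}\label{eq:taub}
\tau_D=\inf\{t<T:S_t-X_t\ge b(T-t)\}\wedge T.
\end{equation}
\item[(iv)] If $f''$ is non-decreasing and $\mu\le0$, then $h_+$ is non-decreasing, so that (i) or (iii) applies. Conversely, if $f'$ is unbounded and $f''$ is not non-decreasing, then there are a L\'evy martingale, a horizon $r$ and points $y_1<y_2$ with $(r,y_1)\in D$ and $(r,y_2)\notin D$.
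\end{itemize}
\end{thm}

For the stable case define
\begin{equation}\label{eq:AB}
A=\frac{\Gamma(-\alpha)\Gamma(p+1)}{\Gamma(p+1-\alpha)}-\frac{p}{\alpha(\alpha-p)},\qquad B=\frac{\Gamma(-\alpha)\Gamma(\alpha-p)}{\Gamma(-p)},\qquad \kappa_\pm=\pi_\pm A+\pi_\mp B.
\end{equation}

\begin{thm}\label{thm:stable}
Assume (B). Exactly one of the following cases occurs.
\begin{itemize}
\item[(i)] $\kappa_+\le0$. Then $\tau=T$ is optimal.
\item[(ii)] $\kappa_-\le0$. Then $\tau=0$ is optimal.
\item[(iii)] $\kappa_+>0$ and $\kappa_->0$. Then there is a constant $z_*\in(0,\infty)$ such that, for $r>0$, $U(r,y)=0$ exactly when $y\ge z_*r^{1/\alpha}$. The infimum in \eqref{eq:problem} is attained by
\[
\tau_D=\inf\{t\le T:S_t-X_t\ge z_*(T-t)^{1/\alpha}\}.
\]
\end{itemize}
\end{thm}

The proofs are split into a series of lemmas in the next section. The boundary is characterised in Theorem \ref{thm:equation}.

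\section{Solution to the optimal stopping problem}\label{sec:sol}

The set $D$ is closed and contains $\{r=0\}$. By the general theory \cite[Theorem 2.2 and Corollary 2.9]{PS}, the first entry time $\tau_D$ of $(r-t,Y_t)$ into $D$ is optimal. Moreover, $U(r-t,Y_t)+\int_0^tH(r-s,Y_s)\,\dd s$ is a submartingale, and a martingale up to $\tau_D$. Since $U\le0$, for all stopping times $\zeta$ and $\tau\le r$ we get
\begin{equation}\label{eq:dp}
U(r,y)\le\E\Big[\int_0^{\tau\wedge\zeta}H(r-s,Y_s)\,\dd s+U(r-\zeta,Y_\zeta)\I_{\{\zeta\le\tau\}}\Big],\quad\text{with equality for }\tau=\tau_D .
\end{equation}

The first lemma is the comparison on which everything rests.

\begin{lemma}\label{lem:comp}
The function $E(y,m)=h_+(y\vee m)-h(y,m)$ is non-negative, and it is non-increasing in $y$. Consequently,
\[
\E h_-(y\vee S_r)\le H(r,y)\le\E h_+(y\vee S_r),
\]
and $H(r,\cdot)$ is non-decreasing whenever $h_+$ is. If $X$ has infinite variation and $f''>0$ on $(0,\infty)$, then $E(y,m)>E(y',m)$ for $y<m<y'$.
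\end{lemma}

\begin{proof}
Write $d_z(a)=f(a)-f(a+z)$. By convexity, $d_z$ is non-increasing for $z>0$ and non-decreasing for $z<0$. From \eqref{eq:h},
\[
E(y,m)=\frac{\sigma^2}{2}f''(m)\big(1-\sgn(y-m)\big)+\int\big[d_z((y\vee m-z)^+)-d_z((y-z)\vee m)\big]\,\Pi(\dd z).
\]
The first term is non-negative and non-increasing in $y$. For $z>0$ the integrand is constant in $y\in[0,m]$, equals $d_z((y-z)^+)-d_z(m)$ on $[m,m+z]$, and vanishes afterwards. For $z<0$ it equals $d_z(m-z)-d_z((y-z)\vee m)$ on $[0,m]$, and vanishes afterwards. In both cases it is non-increasing in $y$ and eventually zero, hence non-negative.

This gives the upper bound for $H$ and the monotonicity statement. Replacing $X$ by $-X$ turns $h(y,m)$ into $-h(m,y)$, which gives the lower bound.

Finally, let $f''>0$ and $y<m<y'$. For $0<|z|<y'-m$ the integrand is positive at $y$ and zero at $y'$. If $\sigma>0$, the same is true of the first term. Infinite variation means that $\sigma>0$ or that $\Pi$ charges every neighbourhood of zero, so the last claim follows.
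\end{proof}

For $\eta>0$ let $\zeta_\eta=\eta\wedge\inf\{s:|X_s|\ge\eta\}$. The function $s+\omega(x)$ is at least a positive multiple of $w(|x|)$ at $(\zeta_\eta,X_{\zeta_\eta})$, and $\A\omega$ is locally bounded. Dynkin's formula therefore gives, for every stopping time $\tau$,
\begin{equation}\label{eq:loc}
\E\big[w(|X_{\zeta_\eta}|)\,;\,\zeta_\eta\le\tau\big]\le C_\eta\,\E(\tau\wedge\zeta_\eta).
\end{equation}
We use this to show that $h_+$ decides the problem near the horizon.

\begin{lemma}\label{lem:local}
In either setting, if $y>0$ and $h_+(y)>0$, then $U(r,y)=0$ for all small $r$.
\end{lemma}

\begin{proof}
Choose $\varepsilon>0$ and $\eta\in(0,y)$ such that $H(r,y')\ge\varepsilon$ for $r\le\eta$ and $|y'-y|\le\eta$. Before $\zeta=\zeta_\eta$ we have $|Y_s-y|\le\eta$, and $Y_\zeta\le y+\eta+|X_\zeta|$. By Lemma \ref{lem:equiv}, $|U(r',y')|\le Cr\,w(y')$ in (A) and $|U(r',y')|\le Cr^{p/\alpha}$ in (B), for all $r'\le r$. So \eqref{eq:dp} and \eqref{eq:loc} give
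\[
U(r,y)\ge(\varepsilon-o(1))\,\E(\tau_D\wedge\zeta)\ge0\qquad\text{as }r\downarrow0.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
If $h_+\le0$ then $H\le0$, and if $h_-\ge0$ then $H\ge0$, by Lemma \ref{lem:comp}. This proves (ii) and the sufficiency in (i). For $y>0$, dominated convergence gives
\begin{equation}\label{eq:short}
\lim_{r\downarrow0}\frac1r\,\E\int_0^rH(r-s,Y^y_s)\,\dd s=h_+(y).
\end{equation}
If $h_+(y)>0$, waiting is therefore strictly worse than stopping at once for small $r$. This completes (i).

For (iii), both $H(r,\cdot)$ and $y\mapsto Y^y_s$ are non-decreasing, so $U(r,\cdot)$ is non-decreasing. It remains to show that $U(r,y)=0$ for all $r\le T$ once $y$ is large. We have $E(y,m)\le E(0,m)\le Cw(m)$ for $y\le m$, and the same bound persists for $y>m$ by monotonicity. For $y>m$ we also have
\[
E(y,m)\le\int_{z>y-m}[f(m+z)-f(m)]\,\Pi(\dd z).
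\]
Thus $\E\sup_{m\le S_T}E(y,m)\to0$ as $y\to\infty$. Hence there are $\varepsilon>0$ and $y_1$ such that $H(r,y)\ge\varepsilon$ for $r\le T$ and $y\ge y_1$. Also $H(r,y)\ge H(r,0)\ge-C$, so $U$ is bounded for $r\le T$.

Let $\zeta=\inf\{s:X_s\ge L\}$. Take a smooth $\chi:\R\to[0,1]$ that vanishes on $(-\infty,0]$ and equals one on $[1,\infty)$. Since $\|\A[\chi(\cdot/L)]\|_\infty\to0$ as $L\to\infty$, Dynkin's formula gives $\P(\zeta\le\tau)\le o(1)\,\E(\tau\wedge\zeta)$, uniformly in $\tau$. For $y\ge y_1+L$ we have $Y_s\ge y_1$ before $\zeta$. So \eqref{eq:dp} gives $U(r,y)\ge0$ when $L$ is large.

For (iv), consider the integrand of \eqref{eq:hplus} as a function of $y$. It equals $f(0)-f(z)+zf'(y)$ for $y\le z$, and $z^2\int_0^1(1-u)f''(y-uz)\,\dd u$ for $y\ge z$. If $f''$ is non-decreasing, both expressions are non-decreasing, and they agree at $y=z$. The other terms of \eqref{eq:hplus} are non-decreasing when $\mu\le0$.

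Conversely, suppose that $f'$ is unbounded and that $f''(y_1)>f''(y_2)$ with $0<y_1<y_2$. Take $\sigma^2=2$, $\mu=0$ and $\Pi=\lambda\delta_z$ with $z>y_2$. Then
\[
h_+(y_i)=f''(y_i)-\lambda a_i,\qquad a_i=f(z)-f(0)-zf'(y_i).
\]
As $z\to\infty$ we have $a_i>0$ and $a_1/a_2\to1$. So $z$ and $\lambda$ can be chosen with $h_+(y_1)>0>h_+(y_2)$. For small $r$, Lemma \ref{lem:local} gives $U(r,y_1)=0$, while \eqref{eq:short} gives $U(r,y_2)<0$.
\end{proof}

The next lemma accounts for jumps out of the stopping set. Let $c:(0,T]\to[0,\infty)$ be continuous, and let $W$ be a Borel function that is non-positive below $c$. For $y\ge c(r)$ put
\[
J_cW(r,y)=\int W(r,(y-z)^+)\,\I_{\{(y-z)^+<c(r)\}}\,\Pi(\dd z)\le0 .
\]

\begin{lemma}\label{lem:jump}
\begin{itemize}
\item[(a)] Suppose that $W$ vanishes on the curve $c$ and at $r=0$. Let $y>c(r)$ and $\zeta=\inf\{s<r:Y_s\le c(r-s)\}\wedge r$. Then, for every stopping time $\tau\le r$,
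\[
\E\big[W(r-\zeta,Y_\zeta)\,;\,\zeta\le\tau\big]=\E\int_0^{\tau\wedge\zeta}J_cW(r-s,Y_s)\,\dd s .
\]
\item[(b)] If $r>0$ and $U(r,y)=0$, then $H(r,y)+\int_{z>0}U(r,(y-z)^+)\,\Pi(\dd z)\ge0$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\zeta<r$ and $X$ does not jump at $\zeta$, then $Y_\zeta=c(r-\zeta)$, where $W$ vanishes. So only a jump to a point below the curve contributes, and (a) is the compensation formula.

For (b), let $\zeta$ be the time of the first jump of $X$ larger than $\eta$, and take $\tau=\delta$ in \eqref{eq:dp}. The compensation formula gives
\[
0\le\E\int_0^{\delta\wedge\zeta}\Big[H(r-s,Y_s)+\int_{z>\eta}U(r-s,(Y_s-z)^+)\,\Pi(\dd z)\Big]\dd s .
\]
Divide by $\delta$, let $\delta\downarrow0$, and then let $\eta\downarrow0$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stable}}

Throughout this subsection we assume (B). Evaluating the beta integrals in \eqref{eq:hplus} gives
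\[
\int_0^\infty\frac{((1-z)^+)^p-(1\vee z)^p+pz}{z^{1+\alpha}}\,\dd z=A,\qquad\int_0^\infty\frac{(1+z)^p-1-pz}{z^{1+\alpha}}\,\dd z=B .
\]
Therefore
\[
h_+(y)=\kappa_+y^{p-\alpha},\qquad h_-(y)=-\kappa_-y^{p-\alpha}.
\]
Since $\kappa_++\kappa_-=E(0,1)>0$, the three cases of the theorem exclude one another. Cases (i) and (ii) follow at once from Lemma \ref{lem:comp}.

In case (iii) the function $h_+$ is decreasing, and $H(r,\cdot)$ is not monotone. We shall show that a weighted version of it is monotone where it is non-negative. For this we need a property of the distribution function $F$ of $S_1$.

\begin{lemma}\label{lem:hazard}
The function $xF'(x)$ is bounded and continuous on $(0,\infty)$. If $\lambda(x)=xF'(x)/F(x)$, then $\min\{\lambda(x),\alpha-1\}$ is non-increasing in $x$.
\end{lemma}

\begin{proof}
Kuznetsov \cite[Theorem 8]{Kuz} proved that, for $-\alpha\rho<\operatorname{Re}s<\alpha$,
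\[
\E S_1^s=C_0\,C_1^s\,\frac{\mathsf G(1+\alpha\hat\rho-s)\,\mathsf G(\alpha+s)}{\mathsf G(\alpha\rho+s)\,\mathsf G(\alpha-s)},
\]
where $C_0,C_1>0$ and $\mathsf G=G(\cdot\,;\alpha)$ is the Barnes double gamma function. Its Weierstrass product gives, for $\operatorname{Re}u>0$,
\[
(\log\mathsf G)'''(u)=\sum_{j,n\ge0}\frac{2}{(u+j+n\alpha)^3}=\int_0^\infty\frac{x^2e^{-ux}}{(1-e^{-x})(1-e^{-\alpha x})}\,\dd x .
\]
Comparing third derivatives, we find real constants $c_1,c_2$ such that
\[
\log\E S_1^s=c_1s+c_2s^2+\sum_\pm\int_0^\infty(e^{\pm sx}-1\mp sx)\,\frac{\ell_\pm(x)}{x}\,\dd x,
\]
where
\[
\ell_+(x)=\frac{e^{-\alpha x}-e^{-(1+\alpha\hat\rho)x}}{(1-e^{-x})(1-e^{-\alpha x})},\qquad\ell_-(x)=\frac{e^{-\alpha\rho x}-e^{-\alpha x}}{(1-e^{-x})(1-e^{-\alpha x})}.
\]
Both functions are non-negative, since $\alpha\rho\le1$. The integrals are $o(|s|^2)$ on the imaginary axis, where $|\E S_1^s|\le1$, so $c_2\ge0$. Thus $\log S_1$ is infinitely divisible. (Related product representations appear in \cite{LS}.) Since $\ell_-(x)\sim\hat\rho/x$ at zero, its characteristic function is integrable. So it has a bounded continuous density, which is the first claim.

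Fix $\gamma\in(0,\alpha-1)$, and note that $\gamma<\alpha\rho$. Let $Q$ be the probability law proportional to $e^{-\gamma x}\P(\log S_1\in\dd x)$. It is infinitely divisible, with $\ell_\pm(x)$ replaced by $e^{\mp\gamma x}\ell_\pm(x)$. We have the factorisations
\begin{align*}
e^{-\gamma x}\ell_+(x)&=e^{-(\alpha\hat\rho+\gamma)x}\cdot\frac{e^{(1-\alpha\rho)x}-1}{e^x-1}\cdot\frac1{1-e^{-\alpha x}},\\
e^{\gamma x}\ell_-(x)&=e^{-(\alpha-1-\gamma)x}\cdot\frac{e^{\alpha\hat\rho x}-1}{e^x-1}\cdot\frac1{1-e^{-\alpha x}} .
\end{align*}
For $a\in[0,1]$ the ratio $(u^a-1)/(u-1)$ is non-increasing in $u>1$, by concavity. So every factor above is non-negative and non-increasing, and $Q$ is self-decomposable \cite[Corollary 15.11]{Sato}.

The exponential law with rate $\gamma$ is self-decomposable too, and hence so is its convolution with $Q$. This convolution has density proportional to $e^{-\gamma x}F(e^x)$. Every self-decomposable law on $\R$ is unimodal, by Yamazato's theorem \cite{Yam}. Hence $x^{-\gamma}F(x)$ is first non-decreasing and then non-increasing.

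The derivative of $x^{-\gamma}F(x)$ has the sign of $\lambda(x)-\gamma$. So there are no $x<x'$ with $\lambda(x)<\gamma<\lambda(x')$. As $\gamma\in(0,\alpha-1)$ was arbitrary, the second claim follows.
\end{proof}

\begin{lemma}\label{lem:K}
Suppose that $\kappa_->0$, and let $K(y)=y^{\alpha-p}H(1,y)$. If $K(y_0)\ge0$ for some $y_0>0$, then $K$ is non-decreasing on $[y_0,\infty)$.
\end{lemma}

\begin{proof}
Put $k(m)=h(1,m)$. This function is continuous, and $k(m)\sim-\kappa_-m^{p-\alpha}$ as $m\to\infty$. By homogeneity, $K(y)=\E k(S_1/y)$. Differentiating \eqref{eq:h} gives
\[
k'(m)=-\int_{z>1-m}[f'(m+z)-f'(m)]\,\Pi(\dd z)\le0\qquad(0<m<1).
\]
For $m>1$ we differentiate and then substitute $z=mu$. This gives $k'(m)=pm^{p-1-\alpha}\beta(m)$, where
\[
\beta(m)=\int_{u>1/m-1}\big[1+(p-1)u-(1+u)^{p-1}\big]\,\Pi(\dd u)-(p-1)\int_{u<1/m-1}|u|\,\Pi(\dd u).
\]
The first integrand is non-negative because $0<p-1<1$. Hence $\beta$ is non-decreasing. It is eventually positive, since $k$ is negative for large $m$ and tends to zero. Thus there is $m_0\in[1,\infty)$ such that
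\begin{equation}\label{eq:kshape}
k'\le0\text{ a.e.\ on }(0,m_0),\qquad m^\alpha k'(m)\text{ is non-negative and non-decreasing on }(m_0,\infty).
\end{equation}
In particular $k'$ is integrable, and $K(y)=-\int_0^\infty k'(m)F(my)\,\dd m$. By Lemma \ref{lem:hazard}, $K$ is continuously differentiable.

Put $\gamma(y)=\min\{\lambda(m_0y),\alpha-1\}$. Then
\begin{equation}\label{eq:Kineq}
yK'(y)-\gamma(y)K(y)=-\int_0^\infty k'(m)\,[\lambda(my)-\gamma(y)]\,F(my)\,\dd m .
\end{equation}
We claim that the right-hand side is non-negative. For $m<m_0$ we have $k'(m)\le0$ and, by Lemma \ref{lem:hazard}, $\lambda(my)\ge\gamma(y)$. So this range contributes a non-negative amount.

For the range $m>m_0$ there are two cases. If $\gamma(y)<\alpha-1$, then $\lambda(my)\le\gamma(y)$ and $k'(m)\ge0$, so the contribution is again non-negative. If $\gamma(y)=\alpha-1$, the contribution is
\[
-\int_{m_0}^\infty m^\alpha k'(m)\,\frac{\dd}{\dd m}\big[m^{1-\alpha}F(my)\big]\,\dd m .
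\]
By \eqref{eq:kshape}, $m^\alpha k'(m)=\vartheta([m_0,m])$ on $(m_0,\infty)$ for a positive measure $\vartheta$. Fubini's theorem turns the last display into $\int u^{1-\alpha}F(uy)\,\vartheta(\dd u)\ge0$. This proves the claim.

By \eqref{eq:Kineq}, the function $K(y)\exp(-\int_{y_0}^y\gamma(u)\,\dd u/u)$ is non-decreasing. So $K\ge0$ on $[y_0,\infty)$, and then $yK'\ge\gamma K\ge0$ there.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:stable}(iii)]
Scaling gives
\[
U(r,y)=r^{p/\alpha}U(1,yr^{-1/\alpha}),\qquad H(r,y)=r^{p/\alpha-1}H(1,yr^{-1/\alpha}).
\]
Since $h_+(1)=\kappa_+>0$, Lemma \ref{lem:local} and scaling show that $U(1,\cdot)$ has a zero. Let $z_*$ be the smallest one. We have $H(1,0)=-\kappa_-\E S_1^{p-\alpha}<0$, so Lemma \ref{lem:jump}(b) gives $z_*>0$.

Put $c(r)=z_*r^{1/\alpha}$. Then $U$ is negative below $c$ and vanishes on $c$. We must show that it also vanishes above $c$. For $y\ge z_*$,
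\[
J_cU(1,y)=\pi_+\int_0^{z_*}\frac{U(1,u)}{(y-u)^{1+\alpha}}\,\dd u+\frac{\pi_+}{\alpha}\,U(1,0)\,y^{-\alpha},
\]
where the last term comes from jumps to a new supremum. The functions $y^{\alpha-p}(y-u)^{-1-\alpha}$ and $y^{-p}$ are decreasing in $y$, and $U\le0$. So $y^{\alpha-p}J_cU(1,y)$ is non-decreasing.

By Lemma \ref{lem:jump}(b), $H(1,z_*)+J_cU(1,z_*)\ge0$. In particular $K(z_*)\ge0$, and Lemma \ref{lem:K} shows that $y^{\alpha-p}(H+J_cU)(1,y)$ is non-decreasing on $[z_*,\infty)$. It is therefore non-negative there. By scaling, $H+J_cU\ge0$ at all points above $c$.

Now let $y>c(r)$, and let $\zeta$ be as in Lemma \ref{lem:jump}(a). That lemma and \eqref{eq:dp} give
\[
U(r,y)=\E\int_0^{\tau_D\wedge\zeta}(H+J_cU)(r-s,Y_s)\,\dd s\ge0 .
\]
Hence $U(r,y)=0$, as required.
\end{proof}

\subsection{Characterisation of the boundary}

The equations below have the form introduced in \cite{BP} for spectrally negative processes, which in turn extends the Brownian equation of \cite{dTPS}. Call a pair $(W,c)$ \emph{admissible} if
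\begin{itemize}
\item $c:(0,T]\to[0,\infty)$ is continuous, and $W$ is bounded and continuous on $[0,T]\times[0,\infty)$;
\item $W<0$ below $c$, and $H+J_cW\ge0$ above $c$.
\end{itemize}

\begin{thm}\label{thm:equation}
Let $X$ have infinite variation. Assume either the hypotheses of Theorem \ref{thm:general}(iii) with $f''>0$ on $(0,\infty)$, or those of Theorem \ref{thm:stable}(iii) with $b(r)=z_*r^{1/\alpha}$. Then $(U,b)$ is the unique admissible pair $(W,c)$ such that, for $r\le T$ and $y\ge0$,
\begin{equation}\label{eq:system}
W(r,y)=\E\int_0^r\Big[H(r-s,Y^y_s)\,\I_{\{Y^y_s<c(r-s)\}}-J_cW(r-s,Y^y_s)\,\I_{\{Y^y_s>c(r-s)\}}\Big]\dd s,
\end{equation}
and $W(r,c(r))=0$ for $0<r\le T$. In particular, $b$ is continuous.
\end{thm}

\begin{proof}
\emph{Continuity.} Only the first case needs an argument. As $D$ is closed, $b$ is lower semicontinuous. The function $H(r,\cdot)$ is strictly increasing, by the last part of Lemma \ref{lem:comp} and because $S_r$ charges every interval.

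Fix $r>0$ and $y>y_0=b(r)$. Choose $\varepsilon>0$ and $\eta\in(0,r/2)$ so that the values of $H$ within $2\eta$ of $(r,y)$, in each coordinate, exceed those within $2\eta$ of $(r,y_0)$ by at least $\varepsilon$. Let $|r'-r|\le\eta$ and $\zeta=\zeta_\eta$, and let $\tau$ be the optimal time $\tau_D$ for $(r',y)$. Apply \eqref{eq:dp} at $(r',y)$ with equality, and at $(r,y_0)$ with $\tau\wedge r$. Subtracting, and using that $U$ is non-decreasing in its second argument, we obtain
\[
U(r',y)\ge\varepsilon\,\E(\tau\wedge\zeta)-\P(\zeta\le\tau)\sup_{s\le\eta,\ x\ge0}|U(r'-s,x)-U(r-s,x)| .
\]
The supremum tends to zero as $r'\to r$, since $U$ is continuous and vanishes for large $x$. By \eqref{eq:loc}, $U(r',y)=0$ for $r'$ near $r$. So $b$ is upper semicontinuous. Admissibility of $(U,b)$ now follows from Lemma \ref{lem:jump}(b).

\emph{The equation.} Put $N_t=U(r-t,Y_t)$, and write $H_s=H(r-s,Y_s)$. We know that $N+\int_0^\cdot H_s\,\dd s$ is a submartingale. Also
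\[
\E N_t\le\E[N_t\,;\,\tau_D>t]=N_0-\E\int_0^{t\wedge\tau_D}H_s\,\dd s\le N_0+\E\int_0^t|H_s|\,\dd s .
\]
By the Markov property, $N-\int_0^\cdot|H_s|\,\dd s$ is a supermartingale. Hence $N$ is the sum of a martingale and an absolutely continuous process $\int_0^\cdot n_s\,\dd s$.

From any rational time at which $Y$ is below the boundary until its next entry into $D$, the process $N+\int H_s\,\dd s$ is a martingale. So $n_s=-H_s$ almost everywhere on this interval. From any rational time at which $Y$ is above the boundary until it next reaches or falls below it, Lemma \ref{lem:jump}(a) gives $n_s=J_bU(r-s,Y_s)$ almost everywhere. Since $b$ is continuous and $Y_s$ has no atoms, these intervals cover almost all times. Taking expectations and using $N_r=0$ gives \eqref{eq:system}.

\emph{Uniqueness.} Let $(W,c)$ be an admissible solution, and denote the integrand of \eqref{eq:system} by $\Lambda_s$. Admissibility gives $|\Lambda_s|\le|H_s|$ and, for almost all $s$, $\Lambda_s\le H_s$. By the Markov property, $W(r-t,Y_t)+\int_0^t\Lambda_s\,\dd s$ is a martingale.

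If $y>c(r)$, stop this martingale at the time $\zeta$ of Lemma \ref{lem:jump}(a). The lemma gives $W(r,y)=0$. Thus $W\le0$, and for every $\tau\le r$,
\[
W(r,y)=\E\Big[W(r-\tau,Y_\tau)+\int_0^\tau\Lambda_s\,\dd s\Big]\le\E\int_0^\tau H_s\,\dd s .
\]
Equality holds when $\tau$ is the first time at which $Y_s\ge c(r-s)$, or $r$ if there is none. Hence $W=U$, and then $c=b$.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{Selling a stock at its ultimate maximum}

Let $Z_t=e^{X_t}$ be the price of a stock. Suppose that $\psi(u)=\log\E e^{uX_1}$ is finite at $u=\pm1$. The problem of \cite{dTP09} is to minimise $\E[\sup_{t\le T}Z_t/Z_\tau]$, which is \eqref{eq:problem} with $f(y)=e^y$.

\begin{cor}
For every such L\'evy process and every horizon, the following hold.
\begin{itemize}
\item[(i)] If $\psi(-1)\le0$, it is optimal to hold the stock until $T$.
\item[(ii)] If $\psi(1)\le0$, it is optimal to sell at once.
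\item[(iii)] If $\psi(-1)>0$, there is a bounded function $b\ge0$ on $(0,T]$ such that it is optimal to sell at the first time $t<T$ with $Z_t\le e^{-b(T-t)}\sup_{s\le t}Z_s$, and otherwise at $T$. If $X$ has infinite variation, $b$ is continuous and is characterised by Theorem \ref{thm:equation}.
\end{itemize}
\end{cor}

\begin{proof}
From \eqref{eq:hplus},
\[
h_+(y)=\psi(-1)e^y-\int_{z>y}(e^z-e^y)(1-e^{-z})\,\Pi(\dd z).
\]
The integral is non-negative and non-increasing in $y$. So $h_+\le0$ if $\psi(-1)\le0$, while $h_+$ increases to infinity if $\psi(-1)>0$. The same formula for $-X$ gives $h_-(y)\ge-\psi(1)e^y$. Now apply Theorem \ref{thm:general}.
\end{proof}

For geometric Brownian motion with rate of return $a$ we have $\psi(1)=a$ and $\psi(-1)=\sigma^2-a$. We recover the three regimes $a\le0$, $0<a<\sigma^2$ and $a\ge\sigma^2$ of \cite{dTP09}.

\subsection{Mean-square prediction of a L\'evy martingale}

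Let $f(y)=y^2$, $\mu=0$ and $v=\E X_1^2\in(0,\infty)$. Let $\xi$ be the product of a uniform variable on $(0,1)$ and an independent variable with law $v^{-1}(\sigma^2\delta_0+z^2\Pi(\dd z))$. Take $\xi$ independent of $X$.

\begin{cor}
For every stopping time $\tau\le T$,
\[
\E(S_T-X_\tau)^2=\E S_T^2+\E\int_0^\tau H(T-s,S_s-X_s)\,\dd s,\qquad H(r,y)=v\,\big[2\P(S_r+\xi<y)-1\big].
\]
The rule \eqref{eq:taub} is optimal, and $b$ is non-decreasing in the time that remains. Stopping at once is optimal if and only if $\P(S_T+\xi<0)\ge1/2$.
\end{cor}

\begin{proof}
Since $y\vee m-(y-z)\vee m=z\int_0^1\I_{\{m+uz<y\}}\,\dd u$, the integrand in \eqref{eq:h} equals
\[
z^2\Big(2\int_0^1\I_{\{m+uz<y\}}\,\dd u-1\Big).
\]
This gives the formula for $H$, and the identity is \eqref{eq:det} at the time $\tau$. The function $h_+$ is non-decreasing with limit $v$, so Theorem \ref{thm:general}(iii) applies. Since $H$ is non-increasing in $r$, so is $U$, and hence $b$ is non-decreasing. If $H(T,0)\ge0$, then $H\ge0$ for all $r\le T$. If $H(T,0)<0$, then $U(T,0)<0$ by Lemma \ref{lem:jump}(b).
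\end{proof}

For Brownian motion $\xi=0$, and $\P(S_r<y)$ is the conditional probability that the last zero of the drawdown has already occurred. The corollary then reduces to the identity behind \cite{GPS} and \cite{Uru}. In general the gain function keeps the form found for the last zero in \cite{BP}, twice a probability minus one. The jumps enter through the single random shift $\xi$ and the law of $S_r$.

\subsection{Stable processes}

If there are no negative jumps, then $\kappa_-=\pi_+B>0$ and $\kappa_+=\pi_+A$. The curve $A=0$ is the breakdown curve of \cite{BDP}. Theorem \ref{thm:stable} shows that on and beyond this curve one should simply wait until $T$.

If there are no positive jumps, the same curve separates the threshold regime from stopping at once. In this case $J_bU=0$, so $z=z_*$ solves the scalar equation
\[
\int_0^1\E\Big[H(1-s,Y^{z}_s)\,\I_{\{Y^{z}_s<z(1-s)^{1/\alpha}\}}\Big]\dd s=0 .
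\]

In general $B>0$ and $A+B>0$. So a symmetric process is always in the threshold regime, as is every process when $A>0$. When $A<0$, the threshold regime is the window
\[
\frac{|A|}{B}<\frac{\pi_-}{\pi_+}<\frac{B}{|A|} .
\]
For instance, $\alpha=3/2$ and $p=5/4$ give $A\approx-1.148$ and $B\approx2.185$. One waits until the end if $\pi_-/\pi_+$ is below about $0.525$, stops at once if it is above about $1.90$, and uses the boundary $z_*(T-t)^{2/3}$ in between.

\end{document}
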